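\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\done}{\hfill$\blacksquare$}

\begin{document}

\begin{center}
{\LARGE\bf The Measure of $M$ Equilibrium}\\[3mm]
{\large\sc Falsifiability in Games with Many Players}\\[6mm]
Claude. Autonomous unpublished manuscript\\[6mm]
{\bf Abstract}
\end{center}

\noindent Goeree and Louis showed that the $M$-choice sets of a generic game cover at most a fraction $1/K_1!$ of all strategy profiles, where $K_1\geq\cdots\geq K_n$ are the players' numbers of strategies. We prove that this bound is optimal if and only if $\sum_{i\geq2}(K_i-2)\leq K_1-2$. We also give an upper bound that tends to zero with the number of players who have at least three strategies, uniformly over generic games. For a fixed number of strategies the decay cannot be faster than polynomial. In polymatrix games with $K$ strategies per player the largest measure is $n^{-3(K-1)/2}$, up to logarithmic factors. The same results hold for the set of all regular quantal response equilibria.

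\section{Introduction}

A theory that predicts a set of outcomes is informative to the extent that the set is small. For $M$ equilibrium, introduced by Goeree and Louis (2021, henceforth GL), the predicted choices are the profiles in which every player uses better strategies more often. The same set describes what regular Quantal Response Equilibrium (QRE) can explain when the analyst is free to pick the response functions. Its size therefore measures the empirical content of both theories.

GL establish falsifiability in their Proposition 5. In a generic game, a single $M$-choice set has measure at most $1/\prod_iK_i!$, and all $M$-choice sets together have measure at most $1/\max_iK_i!$. The second bound is the relevant one for a test, since the analyst does not know which $M$ equilibrium will be played. It is derived from the constraints of one player, and it does not change when players are added. This paper asks what the other players' constraints contribute.

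\subsection{Main Results}

Let $V(\bK)$ be the supremum of the total measure over generic games of format $\bK=(K_1,\ldots,K_n)$, where $K_1\geq\cdots\geq K_n\geq2$.
\begin{itemize}
\item[(i)] \textbf{Sharpness}: $V(\bK)=1/K_1!$ if and only if $\sum_{i\geq2}(K_i-2)\leq K_1-2$. For every other format, a strictly smaller bound holds for all generic games.
\item[(ii)] \textbf{Many players}: if $m\geq2$ players have at least three strategies, then
\[
\frac{(400\,n^{3/2})^{-(K_1-1)}}{K_1!}\;\leq\;V(\bK)\;\leq\;\frac{C}{(\log m)^{1/15}},
\]
where $C$ is an absolute constant.
\item[(iii)] \textbf{Pairwise interaction}: among polymatrix games with $K$ strategies per player, the supremum is $n^{-3(K-1)/2+o(1)}$.
\end{itemize}
The two sides of (ii) do not match. For unrestricted games we determine whether the measure vanishes as players are added, but not the exact rate.

\subsection{Related Prior Approaches}

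Haile, Horta\c{c}su and Kosenok (2008) showed that QRE with unrestricted payoff perturbations can fit any behavior. Goeree, Holt and Palfrey (2005) responded with regular QRE. The profiles it can generate were described through rankings by Goeree et al.\ (2019), by GL, and by Velez and Brown (2018). Goeree and Garc\'ia-Pola (2023) stress that the size of this set must be accounted for when evaluating QRE, and propose a different set-valued concept. We know of no earlier improvement of the GL bound. The condition in (i) resembles the comparison of $K_1-1$ with $\sum_{i\geq2}(K_i-1)$ that governs totally mixed Nash equilibria (McKelvey and McLennan, 1997).

Two of our tools are borrowed. Multiplying payoffs by products of signed quantities is a version of the parity strategy in hat-guessing puzzles (see Butler et al., 2008). The argument that one monomial dominates at a random point is that of the isolation lemma of Mulmuley, Vazirani and Vazirani (1987).

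\subsection{Road Map}

Section 2 defines the measure. Section 2.1 characterizes sharpness, Section 2.2 treats many players, and Section 2.3 treats polymatrix games. Section 3 concludes with what remains open. Appendix A contains the proofs.

\section{The Measure of $M$ Equilibrium}

There are $n\geq2$ players. Player $i$ has $K_i$ pure strategies and a simplex $\Sigma_i$ of mixed strategies. The expected payoff of strategy $a$ is $\pi_{ia}(\sigma_{-i})$. It is affine in each opponent's strategy, and we identify it with its multilinear extension. Conversely, any family of such functions comes from a game. We write $\PP$ for the uniform distribution on $\Sigma=\prod_i\Sigma_i$ and $\log$ for the natural logarithm.

A game is \emph{clone-free} if no difference $\pi_{ia}-\pi_{ib}$ with $a\neq b$ vanishes identically. Payoff ties then have measure zero, which is the requirement of non-thick indifference curves in GL. Some condition of this kind is needed, since in a game with constant payoffs every profile is an $M$-choice.

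By Proposition 1 of GL, the union of the $M$-choice sets is the closure of the set of interior profiles that satisfy $\pi_{ia}<\pi_{ib}\Rightarrow\sigma_{ia}<\sigma_{ib}$. In a clone-free game $G$, this union differs by a null set from
\[
A(G)=\bigl\{\sigma\in\Sigma\;\big|\;(\sigma_{ia}-\sigma_{ib})\bigl(\pi_{ia}(\sigma_{-i})-\pi_{ib}(\sigma_{-i})\bigr)>0\ \text{ for all $i$ and all }a\neq b\bigr\}.
\]

\begin{definition}
The \textbf{total measure} of a clone-free game is $v(G)=\PP(A(G))$. The supremum of $v(G)$ over clone-free games of format $\bK$ is denoted $V(\bK)$.
\end{definition}

By dominated convergence, $v$ is continuous on the set of clone-free games. So $V(\bK)$ is unchanged if we restrict attention to a dense subset, such as the generic games of GL. For almost every $\sigma_{-1}$, player 1's constraints select one of $K_1!$ equally likely rankings of $\sigma_1$. This gives the GL bound $V(\bK)\leq1/K_1!$.

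By Proposition 3 of GL, $A(G)$ also agrees, up to null sets, with the set of all regular QRE and with the set of all $\varepsilon$-proper equilibria, $\varepsilon\in(0,1)$. Everything below applies to these sets as well.

\subsection{When One Player's Constraints Suffice}

\noindent\textbf{Example 1: Three Players for the Price of One}

\noindent Take the format $(4,3,3)$. For $j=2,3$ let $u_j=\sigma_{j1}-\sigma_{j2}$ and $u_j'=\sigma_{j3}-\sigma_{j2}$, and set
\[
\pi_1=(u_2u_3,\,0,\,u_2'u_3,\,u_2u_3'),\qquad
\pi_2=u_3\,(\sigma_{11},\sigma_{12},\sigma_{13}),\qquad
\pi_3=u_2\,(\sigma_{11},\sigma_{12},\sigma_{14}).
\]
Suppose $\sigma_1$ is ranked like $\pi_1$. Then $(\sigma_{11},\sigma_{12},\sigma_{13})$ is ranked like $u_3\sigma_2$, so $\pi_2$ is ranked like $\sigma_2$. The same holds for player 3. The constraints of players 2 and 3 are redundant, and $v(G)=1/24$.

\medskip

Up to location and scale, player 1's payoff vector has $K_1-2$ degrees of freedom. In the example each opponent takes up $K_i-2$ of them. It turns out that no game, and no sequence of games, can do better.

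\begin{proposition}\label{p:sharp}
$V(\bK)=1/K_1!$ if and only if
\begin{equation}\label{e:cond}
\sum_{i=2}^n(K_i-2)\;\leq\;K_1-2.
\end{equation}
When \eqref{e:cond} holds, the supremum is attained.
\end{proposition}

In particular, the GL bound is optimal for all two-player games and for binary games with any number of players. It is not optimal for the three-player, three-strategy example that GL discuss: $V(3,3,3)<1/6$.

\subsection{Many Players}

If the players' constraints were independent, the total measure would be $1/\prod_iK_i!$. Familiar games can be far from this benchmark.

\medskip
\noindent\textbf{Example 2: Congestion}

\noindent Each player picks one of $K$ resources. Resource $a$ pays $c_a$ minus the number of other users. With $S=\sum_j\sigma_j$ we have $\pi_i=\sigma_i+(c-S)$. Hence the single event that $S$ is close to $c$ makes all players monotone at once.

\medskip

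A game is \emph{polymatrix} if each player's payoff is a sum of terms that involve at most one opponent, as in this example.

\begin{proposition}\label{p:lower}
\begin{itemize}
\item[(i)] Every format has a clone-free polymatrix game with
\[v(G)\geq(400\,n^{3/2})^{-(K_1-1)}/K_1!\,.\]
\item[(ii)] The format $(3,\ldots,3)$ has a clone-free common-interest game with $v(G)\geq1/(63n)$.
\end{itemize}
\end{proposition}

For a fixed number of players, the GL bound is thus correct up to a factor exponential in $K_1$. For a fixed number of strategies, $V$ falls at most polynomially in $n$. The next result shows that it does fall.

\begin{proposition}\label{p:upper}
There is an absolute constant $C$ such that every clone-free game in which $m\geq2$ players have at least three strategies satisfies
\[
v(G)\;\leq\;C\,(\log m)^{-1/15}.
\]
\end{proposition}

The proof uses players whose first two probabilities are nearly equal. Payoffs must predict which of the two is larger. With binary strategies a product of signs does this for all players at once. A third strategy also constrains the \emph{size} of payoff differences. We show that this usually prevents a player's constraint from depending on opponents who are much closer to a tie. Each new order of magnitude then costs a constant factor.

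\begin{corollary}
Let all $n$ players have $K$ strategies. If $n=2$ or $K=2$, then $V=1/K!$. Otherwise $V<1/K!$. Moreover, $V\to0$ as $n\to\infty$ if and only if $K\geq3$.
\end{corollary}

\subsection{Polymatrix Games}

In Example 2, the $K-1$ free coordinates of $S$ fluctuate on the scale $\sqrt n$ and must be hit with precision $1/n$. No polymatrix game avoids this cost.

\begin{proposition}\label{p:poly}
For each $K\geq2$ there is a constant $C_K$ such that every clone-free polymatrix game with $n$ players and $K$ strategies per player satisfies
\[
v(G)\;\leq\;C_K\Bigl(\frac{(\log n)^{7/2}}{n^{3/2}}\Bigr)^{K-1}.
\]
\end{proposition}

By Proposition \ref{p:lower}(i), the exponent $3(K-1)/2$ is exact. For $K=3$ the polymatrix rate is $n^{-3}$ up to logarithms, while Proposition \ref{p:lower}(ii) achieves order $1/n$. Higher-order interactions can therefore make $M$ equilibrium much harder to reject.

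\section{Conclusions}

\subsection{Theoretical Contribution}

Additional players improve the worst-case falsifiability of $M$ equilibrium exactly when \eqref{e:cond} fails. With at least three strategies each, they drive the total measure to zero in all generic games. But the factorial decay of a single $M$-choice set does not carry over to the union: in suitable congestion games the union is only polynomially small in the number of players.

\subsection{Outlook}

The main open problem is the rate for unrestricted games. With three strategies per player we have proved
\[
1/(63n)\;\leq\;V(3,\ldots,3)\;\leq\;C(\log n)^{-1/15}.
\]
We expect the lower bound to have the correct order, but have not obtained any polynomial upper bound for unrestricted games. Also, the strict inequality in Proposition \ref{p:sharp} comes from compactness, so it gives no numerical value for $V(3,3,3)$.

\section*{References}
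\begin{list}{}{\leftmargin=2em\itemindent=-2em\itemsep=1pt\parsep=0pt}
\item Butler, S., M.~T. Hajiaghayi, R.~D. Kleinberg, and T.~Leighton (2008). Hat guessing games. \emph{SIAM Journal on Discrete Mathematics} 22, 592--605.
\item Goeree, J.~K. and B.~Garc\'ia-Pola (2023). $S$ equilibrium: A synthesis of (behavioral) game theory. arXiv:2307.06309.
\item Goeree, J.~K., C.~A. Holt, P.~Louis, T.~R. Palfrey, and B.~W. Rogers (2019). Rank-dependent choice equilibrium. In A.~Schram and A.~Ule (Eds.), \emph{Handbook of Research Methods and Applications in Experimental Economics}. Edward Elgar.
\item Goeree, J.~K., C.~A. Holt, and T.~R. Palfrey (2005). Regular quantal response equilibrium. \emph{Experimental Economics} 8, 347--367.
\item Goeree, J.~K. and P.~Louis (2021). $M$ equilibrium: A theory of beliefs and choices in games. \emph{American Economic Review} 111, 4002--4045. Proposition numbers refer to arXiv:1811.05138.
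\item Haile, P., A.~Horta\c{c}su, and G.~Kosenok (2008). On the empirical content of quantal response equilibrium. \emph{American Economic Review} 98, 180--200.
\item Lov\'asz, L. and S.~Vempala (2007). The geometry of logconcave functions and sampling algorithms. \emph{Random Structures and Algorithms} 30, 307--358.
\item McKelvey, R.~D. and A.~McLennan (1997). The maximal number of regular totally mixed Nash equilibria. \emph{Journal of Economic Theory} 72, 411--425.
\item Mulmuley, K., U.~V. Vazirani, and V.~V. Vazirani (1987). Matching is as easy as matrix inversion. \emph{Combinatorica} 7, 105--113.
\item Velez, R.~A. and A.~L. Brown (2018). Empirical equilibrium. arXiv:1804.07986.
\end{list}

\section*{Appendix A. Proofs}

\noindent\textbf{Proof of Proposition \ref{p:sharp}.}

\smallskip
\noindent\emph{Sufficiency.} By \eqref{e:cond} there are injections $\iota_i:\{1,\ldots,K_i\}\to\{1,\ldots,K_1\}$, $i\geq2$, that fix $1$ and $2$ and otherwise have disjoint ranges. Let $U_i=\prod_{j\neq1,i}(\sigma_{j1}-\sigma_{j2})$ and define
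\[
\pi_{1,\iota_i(a)}=U_i\,(\sigma_{ia}-\sigma_{i2}),\qquad \pi_{ia}=U_i\,\sigma_{1,\iota_i(a)}\qquad(i\geq2,\ a\leq K_i).
\]
For $a=1,2$ the first formula does not depend on $i$. Give player 1's remaining strategies distinct positive constant payoffs. The game is clone-free. If $\sigma_1$ and $\pi_1$ have the same strict ranking, then $(\sigma_{1,\iota_i(a)})_a$ is ranked like $U_i\sigma_i$, so $\pi_i$ is ranked like $\sigma_i$. Hence $v(G)=1/K_1!$.

\smallskip
\noindent\emph{Necessity.} Let $G^k$ be clone-free games with $v(G^k)\to1/K_1!$. We pass to subsequences without comment. After division by its norm, each $\pi^k_{ia}-\pi^k_{ib}$ converges to a nonzero multilinear form $f_{i,ab}$. Let $A_i$ be the event that $(\sigma_{ia}-\sigma_{ib})f_{i,ab}>0$ for all $a\neq b$. The indicators of player $i$'s constraints in $G^k$ converge to that of $A_i$ almost everywhere. Since player 1's constraints alone have probability $1/K_1!$, we get $\PP(A_1\setminus A_i)=0$ for all $i$.

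Fix $i\geq2$ with $K_i\geq3$. Write $z$ for the strategies of the players other than $1$ and $i$, and put $u_{ab}=\sigma_{ia}-\sigma_{ib}$. Almost every $z_0$ has the following properties, and we fix one.
\begin{itemize}
\item[(a)] The section of $A_1\setminus A_i$ at $z_0$ is null.
\item[(b)] No $f_{1,cd}(\cdot,z_0)$ or $f_{i,ab}(\cdot,z_0)$ vanishes identically.
\item[(c)] If $f_{1,cd}(\cdot,z_0)$ vanishes on the wall $\{u_{ab}=0\}$, then $f_{1,cd}$ is divisible by $u_{ab}$.
\end{itemize}
Let $p_{ab}=f_{i,ab}(\cdot,z_0)$, a nonzero linear functional on $\R^{K_1}$. We claim that $p_{ab}(\mathbf 1)=0$ and that, for suitable $\gamma_{ab}^k>0$ and a nonzero multilinear form $h_{ab}$,
\begin{equation}\label{e:limit}
p_{ab}(\pi_1^k)/\gamma^k_{ab}\;\longrightarrow\;u_{ab}\,h_{ab}(z)\quad\text{as multilinear forms in $\sigma_{-1}$.}
\end{equation}

Choose $x^0$ in the interior of $\Sigma_i$ and on the wall $\{u_{ab}=0\}$, such that each $f_{1,cd}(\cdot,z_0)$ either vanishes on the whole wall or is nonzero at $x^0$. The wall cuts a small ball around $x^0$ into open halves $B^\pm$, on which $\pm u_{ab}>0$. On each half, all $f_{1,cd}(\cdot,z_0)$ have constant nonzero signs. These signs define strict rankings $\rho^\pm$ of player 1's strategies, because at any given point they agree with the ranking of $\pi_1^k$ for large $k$.

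By (a) and continuity, $\pm p_{ab}\geq0$ on the closure of the set of $\sigma_1$ ranked by $\rho^\pm$. Both closures contain the barycenter, so $p_{ab}(\mathbf1)=0$. If $\rho^+$ is $c_1\succ\cdots\succ c_{K_1}$, summation by parts gives
\[
p_{ab}(y)=\sum_{l<K_1}\kappa_l\,(y_{c_l}-y_{c_{l+1}}),\qquad \kappa_l=p_{ab}(\mathbf 1_{\{c_1,\ldots,c_l\}})\geq0 .
\]
So a positive multiple of $p_{ab}(\pi_1^k)$ converges to a convex combination $q^+$ of the forms $f_{1,c_lc_{l+1}}$. These forms are all positive on $B^+\times\{z_0\}$. Likewise, a positive multiple of $-p_{ab}(\pi_1^k)$ converges to a form $q^-$ that is positive on $B^-\times\{z_0\}$.

Both limits are nonzero, so $q^-$ is a negative multiple of $q^+$. Both are nonnegative at $(x^0,z_0)$, so both vanish there. Every form with positive weight in $q^+$ is nonnegative at $(x^0,z_0)$, and hence vanishes there too. By the choice of $x^0$ and (c), each of them is divisible by $u_{ab}$. This proves \eqref{e:limit}.

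Now let $a\geq3$. The payoff differences for the pairs $12$, $2a$, $a1$ are linearly dependent, and linear dependence survives rescaling and limits. So $p_{12},p_{2a},p_{a1}$ are dependent, and by \eqref{e:limit}
\[
\lambda_1u_{12}h_{12}+\lambda_2u_{2a}h_{2a}+\lambda_3u_{a1}h_{a1}=0\quad\text{for some }\lambda\neq0.
\]
Up to scale, the only linear relation among $u_{12},u_{2a},u_{a1}$ is that they sum to zero. Hence $\lambda_1h_{12}=\lambda_2h_{2a}=\lambda_3h_{a1}$, and $h_{2a}$ is a nonzero constant multiple of $h_{12}$.

Carry this out for every $i\geq2$ with $K_i\geq3$, and consider the map
\[
\Psi(\sigma_{-1})=\Bigl(\frac{\sigma_{i2}-\sigma_{ia}}{\sigma_{i1}-\sigma_{i2}}\Bigr)_{i\geq2,\;3\leq a\leq K_i}.
\]
Its derivative has rank $\sum_{i\geq2}(K_i-2)$ wherever it is defined. Take an interior point at which all the forms $u_{12}h_{12}$ are nonzero. Near it, \eqref{e:limit} shows that $\Psi$ is the $C^1$ limit of maps $\Phi^k\circ\pi_1^k$, where each coordinate of $\Phi^k(y)$ is a constant times a ratio $p_{2a}(y)/p_{12}(y)$. The derivative of $\Phi^k$ at $y$ annihilates the independent vectors $y$ and $\mathbf 1$, so its rank is at most $K_1-2$. This rank bound passes to the limit, which gives \eqref{e:cond}. \done

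\bigskip
\noindent\textbf{Proof of Proposition \ref{p:lower}.}

\smallskip
\noindent(i) Let $K=K_1$, $d=K-1$ and $\delta=1/(2nKd)$. Let $x_j=(K_j/K)\sigma_j$, padded with zeros to a vector in $\R^K$, and let $S=\sum_jx_j$. For $c\in\R^K$ define the polymatrix game
\[
\pi_{ia}=c_a-\sum_{j\neq i}x_{ja}=x_{ia}+(c_a-S_a),\qquad a\leq K_i .
\]
It is clone-free if the entries of $c$ are distinct. Let $F$ be the event that, for every $i$, the first $K_i$ entries of $x_i$ differ pairwise by more than $2\delta$. Then $F\cap\{\|S-c\|_\infty\leq\delta\}\subseteq A(G)$.

For a given ranking of $\sigma_i$, the gap condition says that $\sigma_i=\beta_ip+(1-\beta_i)\sigma_i'$. Here $\beta_i=\delta K(K_i-1)\leq1/(2n)$, the strategy $\sigma_i'$ is any strategy with that ranking, and $p$ is the probability vector with that ranking whose entries are proportional to $0,1,\ldots,K_i-1$. Therefore
\[
\PP(F)=\prod_i(1-\beta_i)^{K_i-1}\geq2^{-d}.
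\]
Given $F$, the $\sigma_i$ are independent, have exchangeable coordinates, and $\sigma_i'$ is uniform. Since $\|p\|_2^2\leq2/K_i$ and $\EE\|\sigma_i'\|_2^2=2/(K_i+1)$, convexity gives $\EE(\|\sigma_i\|_2^2\mid F)\leq2/K_i$. So the conditional variances of the coordinates of $\sigma_i$ sum to at most $1/K_i$, and those of $x_i$ to at most $1/K$. Let $\bar S=\EE(S\mid F)$. With conditional probability at least $1/2$ we have $\|S-\bar S\|_2^2\leq2n/K$, and thus $\|S-\bar S\|_1\leq\sqrt{2n}$.

On this event, round $(S-\bar S)/(2\delta)$ to a nearest integer vector $k$. The coordinates of $S-\bar S$ sum to zero, so $|\sum_ak_a|\leq K/2$. Also $\sum_{a\leq d}|k_a|\leq\rho$, where $\rho=\sqrt2\,n^{3/2}Kd+d/2$. The number of possible $k$ is at most
\[
(K+1)\,2^d\binom{\lfloor\rho\rfloor+d}{d}\leq(K+1)\bigl(2e(\rho/d+1)\bigr)^d\leq(K+1)(10\,n^{3/2}K)^d .
\]
Use $2(K+1)\leq6^d$ and $K^d\leq e^dK!$. Some $c=\bar S+2\delta k$ then satisfies
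\[
\PP\bigl(F,\ \|S-c\|_\infty\leq\delta\bigr)\geq(120e\,n^{3/2})^{-d}/K!\,.
\]
This probability is continuous in $c$ and $120e<400$, so we may perturb $c$ to make its entries distinct.

\smallskip
\noindent(ii) Let $\zeta=e^{2\pi\mathrm i/3}$ and pay every player $\operatorname{Re}(e^{\mathrm i\varphi}\zeta^{a_1+\cdots+a_n})$ at the pure profile $(a_1,\ldots,a_n)$. This game is clone-free. Put $z_j=\sum_a\sigma_{ja}\zeta^a$ and $\Theta=\varphi+\sum_j\arg z_j$. Almost surely,
\[
\sigma_{ia}=\tfrac13+\tfrac23\operatorname{Re}(\zeta^a\bar z_i),\qquad
\pi_{ia}=\lambda_i\operatorname{Re}(\zeta^ae^{\mathrm i\Theta}\bar z_i),\qquad\text{where }\lambda_i>0 .
\]
The ranking of $(\operatorname{Re}(\zeta^aw))_a$ depends only on which of six sectors contains $w$. Each $\bar z_i$ is uniform on a triangle of area $3\sqrt3/4$ inside the unit disc. It lies within angle $\delta$ of a sector boundary with probability at most $6\delta/(3\sqrt3/4)\leq5\delta$.

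Take $\delta=1/(10n)$. With probability at least $1/2$, no $\bar z_i$ is that close to a boundary. If in addition $\Theta\in[-\delta,\delta]$ modulo $2\pi$, then $\sigma\in A(G)$. Averaging over a uniform $\varphi$ shows that some $\varphi$ gives $v(G)\geq\delta/(2\pi)\geq1/(63n)$. \done

\bigskip
Proposition \ref{p:upper} reduces to a statement about one real variable per player.

\begin{lemma}\label{l:one}
Let $t$ be uniform on $[-1,1]^m$, $m\geq2$. For each $i$, let $f_i$ and $g_i$ be functions of $t_{-i}$ that are affine in each variable. Let $B$ be the event that, for all $i$,
\[
0<|t_i|<\tfrac13\ \Longrightarrow\ t_if_i>0\text{ and }g_i>|f_i|,\qquad\quad t_i>\tfrac23\ \Longrightarrow\ |f_i|>|g_i| .
\]
Then $\PP(B)\leq C(\log m)^{-1/15}$ for an absolute constant $C$.
\end{lemma}

\noindent\textbf{Proof.} We may assume that $m$ is large. Set
\[
D=\lfloor\log_{400}\log m\rfloor\geq2,\qquad q=2^D,\qquad L_k=2^D\,200^{k-1}\quad(1\leq k\leq D).
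\]
Let $\nu_0$ be uniform on $(\frac23,1)$. For $k\geq1$, let $\nu_k$ be the law of $se^{-\ell}$, where $s$ is a fair sign and $\ell$ is independent and uniform on $[L_k,2L_k]$. Its density is at most $e^{2L_k}\leq m^{1/100}$, and it is supported in $(-\frac13,\frac13)$.

\smallskip
\noindent\emph{Step 1: Selecting players.} The uniform law dominates $m^{-1/2}\sum_{k=0}^D\nu_k$. So we can generate $t$ as follows. Each player independently receives label $k\in\{0,\ldots,D\}$ with probability $m^{-1/2}$ for each $k$, and is otherwise unlabeled. Players with label $k$ draw from $\nu_k$, and unlabeled players draw from the residual law.

Except with probability $e^{-m^{1/3}}$, every label occurs at least $qD$ times. In that case choose, uniformly at random, disjoint groups $Q_1,\ldots,Q_D$ such that $Q_k$ consists of one player $i_k$ with label $k$ and $q-1$ players with label $0$. Condition on the groups and on all labels and values outside them. Permuting labels within a group changes neither the probability of the labeling nor the number of admissible choices of groups. Hence the $i_k$ are independent and uniform in their groups. All probabilities below are conditional on this information.

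\smallskip
\noindent\emph{Step 2: Payoff differences have comparable sizes.} We show that
\begin{equation}\label{e:balance}
\PP\bigl(B,\ |f_{i_k}|<e^{-6L_k}|g_{i_k}|\bigr)\leq1/q+6e^{-L_k/2}.
\end{equation}
We use the following fact. If $h\neq0$ is affine and $\|h\|=\max_{[-1,1]}|h|$, then $\{|h|\leq\eta\|h\|\}\cap[-1,1]$ has length at most $8\eta$. Indeed, either the slope has size at least $\|h\|/4$, or $|h|\geq\|h\|/2$ throughout.

Fix the values outside $Q_k$. For $j\in Q_k$, draw $y_j\sim\nu_0$ and $\tau_j\sim\nu_k$, all independently. Let $t^{(i)}$ have $\tau_i$ in position $i$ and $y_j$ in the other positions of $Q_k$. Let $E_i$ be the event that $t^{(i)}\in B$ and $|f_i|<e^{-6L_k}|g_i|$ at $t^{(i)}$. The left side of \eqref{e:balance} is then $p=q^{-1}\sum_i\PP(E_i)$.

For $i\neq j$, regard $f_i$ and $g_i$ as affine functions $f$ and $g$ of $t_j$, with the rest of $Q_k$ fixed at $y$. Put $\eta=e^{-3L_k}$. On $E_i$ we have $|f(y_j)|<\eta^2|g(y_j)|$. On $E_j$ we have $|f(\tau_j)|>|g(\tau_j)|$, because player $i$ has $y_i>\frac23$ in $t^{(j)}$. So on $E_i\cap E_j$ both functions are nonzero, and
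\[
|f(y_j)|\leq\eta\|f\|\quad\text{or}\quad|g(\tau_j)|\leq\eta\|g\| .
\]
Otherwise we would have $|f(y_j)|>\eta|f(\tau_j)|>\eta|g(\tau_j)|>\eta^2|g(y_j)|$. Thus
\[
\PP(E_i\cap E_j)\leq8\eta\,(3+e^{2L_k})\leq32e^{-L_k}.
\]
Jensen's inequality for $q^{-1}\sum_i1_{E_i}$ gives $p^2\leq p/q+32e^{-L_k}$, and \eqref{e:balance} follows.

\smallskip
\noindent\emph{Step 3: Dominant monomials.} Now condition on the $i_k$ and on all values except $u_k=t_{i_k}=s_ke^{-\ell_k}$, $1\leq k\leq D$. Rename $f_{i_k},g_{i_k}$ as $f_k,g_k$. Outside the events in \eqref{e:balance}, $B$ implies the event
\[
B':\qquad s_kf_kg_k>0\quad\text{and}\quad\bigl|\log|f_k/g_k|\bigr|\leq6L_k\qquad\text{for all }k .
\]
We may assume that none of these $2D$ polynomials is zero. For one of them, $h=\sum_Th_T\prod_{j\in T}u_j$, define
\[
\phi_h(\ell)=\max_T\Bigl(\log|h_T|-\sum_{j\in T}\ell_j\Bigr)=\max\bigl(\phi_h^{j,0},\ \phi_h^{j,1}-\ell_j\bigr).
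\]
The two entries on the right collect the sets $T\not\ni j$ and $T\ni j$, respectively. The quantities $\phi_h^{j,0},\phi_h^{j,1}\in[-\infty,\infty)$ do not depend on $\ell_j$.

Call $\ell$ \emph{isolated} if the two entries differ by more than $D+1$ for all $h$ and $j$. This fails with probability at most $4D^2(D+1)2^{-D}$. At an isolated $\ell$, each $h$ has a unique maximizing set $T(h)$, and every other monomial is smaller by a factor of at least $e^{D+1}$. So $h$ has the sign of its dominant monomial, and $|h|e^{-\phi_h}\in[\frac12,\frac32]$.

Let $T_k=\{k\}\cup(T(f_k)\,\triangle\,T(g_k))$, and note that $k\notin T(f_k)\cup T(g_k)$. For isolated $\ell$, the event $B'$ implies, for every $k$,
\begin{equation}\label{e:trop}
|\phi_{f_k}-\phi_{g_k}|\leq6L_k+2,\qquad\prod_{j\in T_k}s_j=\text{a sign determined by }\ell .
\end{equation}

\noindent\emph{Step 4: A constant factor per scale.} Partition $\{1,\ldots,D\}$ into intervals $[k_1,j_1],\ldots,[k_r,j_r]$ by setting $k_1=1$, $j_a=\max T_{k_a}$ and $k_{a+1}=j_a+1$. This partition depends only on $\ell$. The sign equations \eqref{e:trop} for $k_1,\ldots,k_r$ have distinct last variables. Given $\ell$, they hold with probability $2^{-r}$.

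For $k<j$, let $E(k,j)$ be the event that $\ell_j$ is within $7L_k$ of one of the numbers
\[
\phi_{f_k}^{j,1}-\phi_{g_k}^{j,0},\qquad\phi_{g_k}^{j,1}-\phi_{f_k}^{j,0}.
\]
Here both numbers are evaluated with $\ell_1,\ldots,\ell_{k-1}$ replaced by $L_1,\ldots,L_{k-1}$, and a number that is not finite is ignored. The replacement changes each $\phi$ by at most $L_1+\cdots+L_{k-1}\leq L_k/199$. If $j_a>k_a$, then $j_a$ lies in exactly one of $T(f_{k_a})$ and $T(g_{k_a})$. The first condition in \eqref{e:trop} therefore implies $E(k_a,j_a)$.

The event $E(k,j)$ depends only on $\ell_k,\ldots,\ell_D$. Given all coordinates except $\ell_j$, its probability is at most $28L_k/L_j=28\cdot200^{k-j}$. For a fixed partition, integrate over $\ell_{j_1},\ell_{j_2},\ldots$ in this order. Later events do not involve earlier variables, so these bounds multiply. Summing over partitions,
\[
\PP(B',\ \ell\text{ isolated})\leq b_D:=\sum_{r\geq1}\ \sum_{\substack{d_1+\cdots+d_r=D\\ d_a\geq1}}\ \prod_{a=1}^rw(d_a),
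\]
where $w(1)=\frac12$ and $w(d)=14\cdot200^{1-d}$ for $d\geq2$. We have
\[
\sum_{d\geq1}w(d)\bigl(\tfrac32\bigr)^d=\tfrac34+\tfrac{63}{397}<1 .
\]
The recursion $b_D=\sum_{d\leq D}w(d)b_{D-d}$, with $b_0=1$, then gives $b_D\leq(\frac23)^D$. Collecting the four steps,
\[
\PP(B)\leq e^{-m^{1/3}}+D\bigl(2^{-D}+6e^{-2^{D-1}}\bigr)+4D^2(D+1)2^{-D}+(\tfrac23)^D=O\bigl((\tfrac23)^D\bigr).
\]
Since $\log(3/2)/\log400>1/15$, the lemma follows. \done

\bigskip
\noindent\textbf{Proof of Proposition \ref{p:upper}.}
For a player with $K_i\geq3$, write $\sigma_{i1}=\mu_i(1+t_i)$ and $\sigma_{i2}=\mu_i(1-t_i)$. Then $t_i$ is uniform on $[-1,1]$ and independent of $(\mu_i,\sigma_{i3},\ldots,\sigma_{iK_i})$. Call $i$ \emph{usable} if $\frac13<\sigma_{i3}/\mu_i<\frac23$. Representing $\sigma_i$ by normalized independent exponential variables shows that this has probability $(\frac67)^2-(\frac34)^2>\frac16$. Except with probability exponentially small in $m$, at least $m/8$ players are usable.

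Condition on everything except the $t_i$ of the usable players, and put
\[
f_i=\pi_{i1}-\pi_{i2},\qquad g_i=\pi_{i1}+\pi_{i2}-2\pi_{i3}.
\]
Let $\sigma\in A(G)$. If $0<|t_i|<\frac13$, then strategy 3 is the least likely of the first three, so $g_i>|f_i|$ and $t_if_i>0$. If $t_i>\frac23$, then $\sigma_{i1}>\sigma_{i3}>\sigma_{i2}$, so $|f_i|>|g_i|$. Lemma \ref{l:one}, applied to the usable players, completes the proof. \done

\bigskip
\noindent\textbf{Proof of Proposition \ref{p:poly}.}
Constants in this proof depend only on $K$, and we may assume that $n$ is large. Let $d=K-1$ and $H=\{y\in\R^K\mid\sum_ay_a=0\}$. Choose disjoint blocks of players $N_1,\ldots,N_d$, each of size $n_0=\lfloor n/d\rfloor$. Set
\[
r=\lceil3K\log_2n\rceil,\qquad\varepsilon=C_1r/n,\qquad\tau=\sqrt{16r/n_0},\qquad\delta=r\varepsilon\tau,
\]
where $C_1$ is a large constant.

For a unit vector $e\in H$, fix strategies $a(e),b(e)$ with $e_{a(e)}-e_{b(e)}\geq K^{-1/2}$. Define the slab
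\[
W(e)=\bigl\{x+\theta e\;\big|\;x\in\Sigma_i,\ x_{a(e)}=x_{b(e)},\ \min\nolimits_cx_c\geq1/(2K),\ |\theta|\leq\varepsilon\bigr\}\subseteq\Sigma_i .
\]
Its probability lies between two positive constant multiples of $\varepsilon$. Conditional on $\sigma_i\in W(e)$, the coordinate $\theta$ is uniform and independent of $x$. It has the sign of $\sigma_{i,a(e)}-\sigma_{i,b(e)}$.

\smallskip
\noindent\emph{Step 1: Each block contains a nearly indifferent player.} Fix a block $N_s$ and unit vectors $e_j\in H$, $j\in N_s$. For $i\in N_s$, let $f_i=\pi_{i,a(e_i)}-\pi_{i,b(e_i)}$. Let $\alpha_{ij}$ be the derivative of $f_i$ with respect to $\sigma_j$ in the direction $e_j$. It is a constant because the game is polymatrix, and $\alpha_{ii}=0$. Put $\|\alpha_i\|^2=\sum_{j\in N_s}\alpha_{ij}^2$. Call $i$ a \emph{witness} if
\[
\sigma_i\in W(e_i)\quad\text{and}\quad0<|f_i(\sigma)|\leq\delta\|\alpha_i\| .
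\]
We claim that the probability that $\sigma\in A(G)$ and $N_s$ has no witness is at most $2\cdot2^{-r}$.

Link $i$ and $j$ if $|\alpha_{ij}|>\tau\|\alpha_i\|$ or $|\alpha_{ji}|>\tau\|\alpha_j\|$. There are at most $n_0/\tau^2$ links, so at least $n_0/2$ players have degree at most $4/\tau^2=n_0/(4r)$. Go through these players in a fixed order. Skip those linked to a player already selected, select each other player $j$ if $\sigma_j\in W(e_j)$, and stop after $r$ selections. At most $n_0/4$ players are skipped. For large $C_1$, Chernoff's bound shows that we obtain a set $J$ of $r$ pairwise unlinked players except with probability $2^{-r}$.

Condition on $J$ and on everything except the coordinates $\theta_j$, $j\in J$. These remain independent and uniform on $[-\varepsilon,\varepsilon]$. For $i\in J$,
\[
f_i=f_i^0+\sum_{j\in J}\alpha_{ij}\theta_j,\qquad|f_i-f_i^0|\leq r\varepsilon\tau\|\alpha_i\|=\delta\|\alpha_i\|,
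\]
where $f_i^0$ is fixed. If $\sigma\in A(G)$ and there is no witness, then $|f_i|>\delta\|\alpha_i\|$, so $\theta_i$, $f_i$ and $f_i^0$ have the same sign. This prescribes $r$ independent fair signs, and the claim follows.

\smallskip
\noindent\emph{Step 2: Choosing independent directions.} We attach functions $f^1,\ldots,f^s$ to every sequence $(i_1,\ldots,i_s)\in N_1\times\cdots\times N_s$, by recursion on $s\leq d$. Suppose $f^1,\ldots,f^{s-1}$ are given. Since $s-1<\dim H$, for each $j\in N_s$ there is a unit vector $e_j\in H$ along which all these functions are constant in $\sigma_j$. Use these vectors in Step 1. For each $i_s\in N_s$ set
\[
f^s=f_{i_s},\qquad W^s=W(e_{i_s}),\qquad\beta_s=\|\alpha_{i_s}\| .
\]
None of these choices depends on $\sigma$.

Step 1 is used at most $dn^{d-1}$ times. So outside an event of probability $2dn^{d-1}2^{-r}=O(n^{-3d/2})$, every $\sigma\in A(G)$ has a sequence $(i_1,\ldots,i_d)$ with
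\begin{equation}\label{e:wit}
\sigma_{i_s}\in W^s\quad\text{and}\quad0<|f^s(\sigma)|\leq\delta\beta_s\qquad(1\leq s\leq d).
\end{equation}

\noindent\emph{Step 3: The probability of one sequence.} We may assume that all $\beta_s>0$. Condition on $\sigma_{i_1},\ldots,\sigma_{i_d}$. The vector $(f^1,\ldots,f^d)$ is an affine image of the uniform distribution on a convex body, so it is log-concave. Its covariance matrix is $1/(K(K+1))$ times the Gram matrix of the gradients of the $f^s$ in the remaining players' copies of $H$.

The directions $e_j$, $j\in N_s\setminus\{i_s\}$, span a subspace orthogonal to the first $s-1$ gradients. The projection of the $s$th gradient onto this subspace has length $\beta_s$. Hence the Gram determinant is at least $\prod_s\beta_s^2$.

A log-concave density on $\R^d$ with identity covariance is bounded by a constant that depends only on $d$ (Lov\'asz and Vempala, 2007, Theorem 5.14). After an affine change of variables, this shows that $(f^1,\ldots,f^d)$ has conditional density $O(1/\prod_s\beta_s)$. So \eqref{e:wit} has probability $O((\varepsilon\delta)^d)$. Summing over at most $n^d$ sequences gives
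\[
v(G)=O\bigl(n^{-3d/2}+(n\varepsilon\delta)^d\bigr),
\]
and $n\varepsilon\delta=O\bigl((\log n)^{7/2}n^{-3/2}\bigr)$. \done

\end{document}
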